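# Log canonical 1-foliations and the F-singularities of their quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which F-singularities survive the quotient by a log canonical 1-foliation. (1) On an F-regular variety, a $\mathbb Q$-Gorenstein 1-foliation of rank one is log canonical if and only if its quotient is F-regular. Invertible log canonical 1-foliations also preserve F-rationality. (2) In any rank, we give a birational characterization of the locally free 1-foliations with multiplicative singularities on F-rational varieties. (3) We show by examples that F-purity, F-injectivity and the Cohen–Macaulay property are not preserved on their own, and that none of these five properties is preserved in rank two.

## 1. Introduction

Let $X$ be a normal variety over a perfect field $k$ of characteristic $p>0$, and let $\mathcal F$ be a 1-foliation on $X$. Posva proved two descent theorems for the quotient $q\colon X\to X/\mathcal F$.

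- If $\mathcal F$ has at worst multiplicative singularities, then the properties of being Cohen–Macaulay, F-pure, F-injective, F-rational and F-regular pass to $X/\mathcal F$ [Po, Theorem 1].
- If $\mathcal F$ is log canonical (lc), then the klt and lc properties do [Po, Theorem 2].

Hiroi [Hi] turned the second theorem into an equivalence by means of adjoint discrepancies. Such results give no control of local cohomology, since klt singularities need not be Cohen–Macaulay in characteristic $p$.

To our knowledge, the conclusions of the first theorem have been deduced from the hypothesis of the second only when $X$ is regular and $\mathcal F$ has rank one [Po, Theorem 3 and §4.3]. That case rests on McQuillan's criterion on the linear part of a vector field, and its converse on a computation of Hara and Sawada [HS]. Here we treat singular varieties of any dimension.

We call $\mathcal F$ **split** if $\mathcal O_{X/\mathcal F}\to q_*\mathcal O_X$ splits locally. We say that $X$ has **rational singularities** if it is Cohen–Macaulay and has a resolution $\pi\colon X'\to X$ with $\pi_*\omega_{X'}=\omega_X$.

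**Theorem 1** (proved in §5.2). *Let $\mathcal F$ be a $\mathbb Q$-Gorenstein 1-foliation of rank one on $X$. Assume that*

*(a) $X$ is F-regular, or*

*(b) $K_{\mathcal F}$ is Cartier, and $X$ is F-rational or has rational singularities.*

*Then $\mathcal F$ is lc if and only if it is split. In that case $X/\mathcal F$ is Cohen–Macaulay, and it is F-regular (resp. F-rational, F-pure, F-injective) whenever $X$ is.*

In case (a) the index of $K_{\mathcal F}$ may be divisible by $p$, and $\mathcal F$ need not have multiplicative singularities (Remark 5.3). We obtain the following extension of [Po, Theorem 3(2)].

**Corollary 2.** *Let $\mathcal F$ be a $\mathbb Q$-Gorenstein 1-foliation of rank one on an F-regular variety $X$. Then*
$$\mathcal F\text{ is lc}\iff X/\mathcal F\text{ is F-regular}\iff X/\mathcal F\text{ is F-pure}.$$

Log canonicity asks that foliated forms of top degree acquire at most logarithmic poles on birational models. We call $\mathcal F$ **strongly lc** if the same holds for foliated 1-forms (Definition 4.1). For invertible $\mathcal F$ the two conditions agree.

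**Theorem 3** (proved in §5.3). *Assume that $X$ is F-rational or has rational singularities, and let $\mathcal F$ be a locally free 1-foliation of any rank. The following are equivalent:*

1. *$\mathcal F$ is strongly lc;*
2. *$\mathcal F$ is split.*

*If $k$ is algebraically closed, they are also equivalent to:*

3. *formally at each closed point, $\mathcal F$ has a basis of commuting derivations $\delta_i$ with $\delta_i^p=\delta_i$;*
4. *$\mathcal F$ has at worst multiplicative singularities at each closed point.*

On complex manifolds, Belotto da Silva and Spicer [BS] characterize locally free lc foliations by their linear parts. In characteristic $p$, log canonicity alone is too weak in higher rank, even on affine space (Example 6.3). The limits of our results are as follows.

**Theorem 4** (proved in §6). *For every $p$ there exist:*

1. *an F-pure normal threefold with an invertible canonical 1-foliation whose quotient is not F-injective;*
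2. *a normal Cohen–Macaulay variety with an invertible lc 1-foliation whose quotient is not Cohen–Macaulay;*
3. *an F-regular variety with a free lc 1-foliation of rank two whose quotient is neither Cohen–Macaulay nor F-injective.*

*Moreover, "Cartier" cannot be weakened to "$\mathbb Q$-Cartier" in Theorem 1(b), and local freeness cannot be dropped from Theorem 3.*

So among the five properties of [Po, Theorem 1], invertible lc 1-foliations preserve exactly F-regularity and F-rationality.

The proofs of Theorems 1 and 3 have two steps. Log canonicity provides a well-bounded retraction $K(X)\to K(X/\mathcal F)$ along each divisorial valuation. We first extend this, up to a small error, to other real valuations. This requires an approximation result, which we prove without resolution of singularities. By compactness we then get local retractions on a birational model. They define a Čech cochain, which the Grothendieck trace turns into a retraction on $X$. This use of the trace is in the spirit of Kovács' criterion for rational singularities [Ko].

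Section 2 contains preliminaries and Section 3 the approximation result. Section 4 expresses the birational conditions through retractions. The descent theorems are proved in Section 5, and Section 6 contains the examples.

## 2. Preliminaries

### 2.1. Notations

We follow the terminology of [Po]. In particular, $\mathcal F$ is lc if $K_{\mathcal F}$ is $\mathbb Q$-Cartier and $a(E;\mathcal F)+\epsilon(E)\ge0$ for every prime divisor $E$ over $X$. Here $\epsilon(E)$ is $0$ if $E$ is invariant and $1$ otherwise. F-regular means strongly F-regular.

Our statements are local, so we use the following notations.

1. $X=\operatorname{Spec}R$ has dimension $n$, $\mathcal F$ has rank $r\ge1$, and $A=R^{\mathcal F}$. The fraction fields of $R$ and $A$ are $K$ and $L$. Then $A=R\cap L$ is normal, $K^p\subset L$, $[K:L]=p^r$ and $\mathcal F=\operatorname{Der}_A(R)$ [Po, §2.5].
2. A *real valuation* is a non-trivial real-valued valuation that is trivial on $k$. It is *divisorial* if it is a positive multiple of some $\operatorname{ord}_E$, and *centered on $X$* if it is non-negative on $R$. We identify the valuations of $K$ with those of $L$.
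3. For an $L$-linear map $\psi\colon K\to K$ we put $v(\psi)=\inf_{g\ne0}\big(v(\psi g)-v(g)\big)$.
4. A *retraction* is an $L$-linear map $\rho\colon K\to L$ with $\rho(1)=1$.
5. Multi-indices $a$ satisfy $0\le a_i<p$.

### 2.2. Adapted $p$-bases

**Lemma 2.1.** *Let $w=\operatorname{ord}_E$. Then $\mathcal O_E$ has a $p$-basis $z_1,\dots,z_r$ over $\mathcal O_E\cap L$ whose monomials are orthogonal:*
$$w\Big(\sum c_az^a\Big)=\min_a w(c_az^a)\qquad(c_a\in L).$$
*Moreover $w(z_1)=\epsilon(E)$, and the other $z_i$ are units.*

*Proof.* The extension of discrete valuation rings is finite free of rank $p^r$. Its ramification index is $1$ or $p$, and its residue extension has height at most one. Lift a $p$-basis of the residue extension, and add a uniformizer $z_1$ if the index is $p$. In that case $\partial_{z_1}$ shows that $E$ is not invariant. If the index is $1$, some uniformizer lies in $L$, so $E$ is invariant. ∎

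### 2.3. Split foliations

The next lemma is extracted from [Po, §§4.1, 4.3].

**Lemma 2.2.** *If $\mathcal F$ is split, then the properties of being Cohen–Macaulay, F-pure, F-injective, F-rational and F-regular pass from $R$ to $A$. If $A$ is F-pure, then $\mathcal F$ is split.*

*Proof.* F-purity and F-regularity pass to direct summands. At corresponding primes $\mathfrak n\subset A$ and $\mathfrak m\subset R$, the maps $H^i_{\mathfrak n}(A_{\mathfrak n})\to H^i_{\mathfrak m}(R_{\mathfrak m})$ are injective, $A$-linear and compatible with Frobenius. This gives the other three properties. Finally, a splitting of $A\subset A^{1/p}$ restricts to one of $A\subset R$. ∎

### 2.4. Free foliations

**Lemma 2.3.** *Assume that $\mathcal F$ is free with basis $\delta_1,\dots,\delta_r$.*

1. *$\Lambda=\operatorname{End}_A(R)$ is a free left $R$-module on the monomials $\delta^a=\delta_1^{a_1}\cdots\delta_r^{a_r}$.*
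2. *Let $R$ act on $\operatorname{Hom}_A(R,A)\subset\Lambda$ by precomposition. Taking the coefficient of $\delta_1^{p-1}\cdots\delta_r^{p-1}$ is an isomorphism $\operatorname{Hom}_A(R,A)\cong R$. Let $T$ correspond to $1$.*
3. *For $j\ge1$, let $R$ act on $\operatorname{Hom}_A(R^{\otimes_Aj},A)$ through the first factor. This module is free on the maps*
$$g_1\otimes\dots\otimes g_j\longmapsto T\big(g_1\,\delta^{a^{(2)}}(g_2)\cdots\delta^{a^{(j)}}(g_j)\big).$$

*Proof.* All these modules are reflexive, so we may localize at a prime of height one. Then $R$ has a $p$-basis $z$ over $A$. The $\partial_z^a$ form a basis of $\Lambda$, and $\partial_{z_1}^{p-1}\cdots\partial_{z_r}^{p-1}$ generates $\operatorname{Hom}_A(R,A)$.

Let $\Lambda_m$ be the $R$-span of the products of at most $m$ elements of $\mathcal F$. Since $\mathcal F$ is closed under brackets and $p$-th powers, $\Lambda_m$ is spanned by the $\delta^a$ with $|a|\le m$, for any choice of basis. Counting ranks gives (1). The top monomial of any basis generates $\Lambda/\Lambda_{r(p-1)-1}$, and the left and right actions of $R$ on this quotient agree. This gives (2). As $R$ is now free over $A$, (3) follows from (1) and (2). ∎

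By (1), an $L$-linear map $\psi\colon K\to K$ is uniquely a sum $\sum b_a\delta^a$ with $b_a\in K$. We call the $b_a$ the **coefficients** of $\psi$.

## 3. Orders of top forms along valuations

### 3.1. Definition and traces

Put $\omega_K=\Omega^n_{K/k}$, and let $C\colon\omega_K\to\omega_K$ be the Cartier operator. For $0\neq\theta\in\omega_K$ put $\phi_\theta(g)=C(g\theta)/\theta$. For a real valuation $v$ define
$$\ell_v(\theta)=\frac1{p-1}\sup_{\phi_\theta(g)\ne0}\big(v(g)-p\,v(\phi_\theta g)\big)\in\mathbb R\cup\{\infty\},\qquad \ell_v(0)=\infty .$$
This is a form of Canton's log discrepancy [Ca]; compare also Temkin's Kähler seminorm [Te]. It has the following properties.

**(L1)** We have $\ell_v(h\theta)=v(h)+\ell_v(\theta)$, because $\phi_{h\theta}(g)=\phi_\theta(gh)/h$. So $\ell_v$ is either identically $\infty$ or finite on all non-zero forms. In the second case we call $v$ **finite**, and then
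$$\inf_{\theta\neq0}\big(p\,\ell_v(C\theta)-\ell_v(\theta)\big)=0.$$

**(L2)** If $\ell_v(\theta)>c$, there is $h\in K^\times$ with $v(h)>(p-1)c$ such that $(p-1)\ell_w(\theta)\ge w(h)$ for every real valuation $w$. Indeed, take $h=g/\phi_\theta(g)^p$ for a suitable $g$. We call $h$ a **witness** of the inequality.

**(L3)** Let $z$ be a $p$-basis of $K$ over $K^p$, and put $d\log z=\bigwedge dz_i/z_i$. Then $\phi_{d\log z}(\sum c_a^pz^a)=c_0$. Hence $\ell_v(d\log z)\ge0$, with equality if the $z^a$ are orthogonal over $K^p$. By Lemma 2.1 for $L=K^p$, we get $\ell_{\operatorname{ord}_E}(\theta)=\operatorname{ord}_E(\theta)+1$.

For a finite extension $K/K_0$ over $k$, let $\operatorname{Tr}\colon\omega_K\to\omega_{K_0}$ be the Grothendieck trace. It is non-zero, and it commutes with $C$, which is the trace of Frobenius.

**Lemma 3.1.** *Assume that $K/K_0$ is separable or that $K^p\subset K_0$. Let $v_1,\dots,v_m$ be the extensions to $K$ of a real valuation $v_0$ of $K_0$. If one of $v_0,\dots,v_m$ is finite, then all are, and:*

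1. *$\ell_{v_0}(\operatorname{Tr}\theta)\ge\min_{i\ge1}\ell_{v_i}(\theta)$ for every $\theta$;*
2. *for every $\eta>0$ there is $\theta\ne0$ with $\ell_{v_0}(\operatorname{Tr}\theta)<\ell_{v_1}(\theta)+\eta$, and $\ell_{v_0}(\operatorname{Tr}\theta)<\ell_{v_i}(\theta)$ for $i\ge2$.*

*Proof.* Every $K^p$-linear form on $K$ has the shape $g\mapsto\phi_\theta(hg)^p$. So a valuation of $K$ is finite exactly when all these forms are bounded. This means that the surjection $K\otimes_{K^p}\widehat K^p\to\widehat K$ is bijective, that is, $[\widehat K:\widehat K^p]=p^n$. This degree is unchanged by finite extensions, which proves the first assertion.

Assume now that the valuations are finite, and let $\widehat K_i$ be the corresponding completions. Then
$$K\otimes_{K_0}\widehat K_0=\prod_{i\ge1}\widehat K_i.$$
This is standard in the separable case. In the other case it holds because $K_0^{1/p}\otimes_{K_0}\widehat K_0$ is a field.

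The trace thus extends to a sum of $\widehat K_0$-linear maps $\operatorname{Tr}_i\colon\omega_K\otimes_K\widehat K_i\to\omega_{K_0}\otimes_{K_0}\widehat K_0$. They are non-zero because the trace pairing is perfect. They commute with the continuous extensions of $C$ by density. It is enough to prove that the real number
$$\mu=\inf_{\theta\neq0}\big(\ell_{v_0}(\operatorname{Tr}_i\theta)-\ell_{v_i}(\theta)\big)$$
is zero, since (1) is then clear and (2) follows by weak approximation.

Put $\theta_0=\operatorname{Tr}_i\theta$ and $\theta'=C\theta$. The quantity $p\,\ell_{v_0}(C\operatorname{Tr}_i\theta)-\ell_{v_i}(\theta)$ equals both
$$\big[p\,\ell_{v_0}(C\theta_0)-\ell_{v_0}(\theta_0)\big]+\big[\ell_{v_0}(\theta_0)-\ell_{v_i}(\theta)\big]$$
and
$$p\big[\ell_{v_0}(\operatorname{Tr}_i\theta')-\ell_{v_i}(\theta')\big]+\big[p\,\ell_{v_i}(\theta')-\ell_{v_i}(\theta)\big].$$
In the first expression, scaling $\theta$ by $\widehat K_0^\times$ makes $\theta_0$ arbitrary and fixes the second bracket. By (L1) the infimum is $\mu$. In the second expression, scaling $\theta$ by $p$-th powers makes $\theta'$ arbitrary and fixes the second bracket. So the infimum is also $p\mu$, and $\mu=0$. ∎

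### 3.2. Approximation by divisorial valuations

Let $\operatorname{ab}(v)\le n$ be the sum of the rational rank of $v$ and the transcendence degree of its residue field over $k$. We use two known results.

**(KK)** [KK, Theorem 1.1]. Suppose that $\operatorname{ab}(v)=n$, and let $Z\subset\mathcal O_v\setminus\{0\}$ be finite. Then $v$ is centered at a smooth point of some model, whose codimension is the rational rank of $v$, and at which the elements of $Z$ are units times monomials in one regular system of parameters.

**(NS)** [NS, Theorem 1.1 and §2], after MacLane and Vaquié. Let $v$ be a valuation of a rational function field $K_1(y)$, and let $0\ne f\in K_1[y]$. There is a monic non-constant $\Phi\in K_1[y]$ such that
$$v_\Phi\Big(\sum f_i\Phi^i\Big)=\min_i v(f_i\Phi^i)\qquad(\deg f_i<\deg\Phi)$$
defines a valuation with $v_\Phi(f)=v(f)$.

Note that $v_\Phi\le v$ on polynomials. Applying (NS) to a product of numerators and denominators, we can therefore make $v_\Phi$ agree with $v$ on any given finite set.

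**Lemma 3.2.** *Let $K_1$ be a function field over $k$, let $\theta_1$ be a non-zero top form of $K_1$, and put $\theta=\theta_1\wedge dy$. For real valuations $v$ and $v_\Phi$ as in (NS), we have $\ell_{v_\Phi}(\theta)\le\ell_v(\theta)$.*

*Proof.* Write $\phi=\phi_\theta$ and $d=\deg\Phi$. For $c\in K_1$, the element $\phi(cy^i)$ equals $\phi_{\theta_1}(c)\,y^{(i+1)/p-1}$ if $p\mid i+1$, and is zero otherwise. So $\phi$ sends polynomials of degree $<pd$ to polynomials of degree $<d$.

Multiplying $g$ by a $p$-th power, we may compute $\ell_{v_\Phi}(\theta)$ using only polynomials $g$. Write $g=\sum g_j\Phi^{pj}$ with $\deg g_j<pd$. Then $\sum\phi(g_j)\Phi^j$ is the $\Phi$-expansion of $\phi(g)$. Choose $j$ with $v_\Phi(\phi g)=v(\phi g_j)+jv(\Phi)$. Since $v_\Phi(g)\le v(g_j)+pj\,v(\Phi)$, we get
$$v_\Phi(g)-p\,v_\Phi(\phi g)\le v(g_j)-p\,v(\phi g_j)\le(p-1)\ell_v(\theta).\qquad∎$$

**Proposition 3.3.** *Let $v$ be a finite real valuation of $K$, let $0\ne\theta\in\omega_K$, let $H\subset K^\times$ be finite, and let $\eta>0$. There is a divisorial valuation $w$ such that:*

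- *$\ell_w(\theta)<\ell_v(\theta)+\eta$;*
- *$|w(h)-v(h)|<\eta$ for all $h\in H$;*
- *$w(h)\ge0$ for all $h\in H$ with $v(h)\ge0$.*

*Proof.* **The case $\operatorname{ab}(v)=n$.** Apply (KK) to a set that contains $H\cap\mathcal O_v$ and whose values span the value group over $\mathbb Q$. The parameters $z_1,\dots,z_d$ then have rationally independent values, so $v$ is monomial in them. Complete them by units to a $p$-basis $z$ of the local ring.

Let $w_t$ be the monomial valuation with weights $t\in\mathbb R_{>0}^d$. It is non-negative on $H\cap\mathcal O_v$, and $t\mapsto w_t(h)$ is continuous for every $h\in K^\times$. For rational $t$ it is divisorial with log discrepancy $\sum t_i$, so $\ell_{w_t}(d\log z)=0\le\ell_v(d\log z)$. Take $t$ rational and close to the weights of $v$.

**The case $j=\operatorname{ab}(v)<n$.** By descending induction on $j$, it suffices to find a real valuation $w$ with
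$$\operatorname{ab}(w)>j,\qquad w|_H=v|_H,\qquad \ell_w(\theta)<\ell_v(\theta)+\eta.$$

*Step 1: a rational subfield.* Choose $x_1,\dots,x_j$ whose values and residues account for $\operatorname{ab}(v)$. We may assume that the $dx_i$ are linearly independent. Indeed, we can successively replace $x_i$ by $x_i+c^px$, where $v(c)\gg0$ and $dx$ lies outside the span of the preceding differentials.

Complete to a separating transcendence basis $x_1,\dots,x_n$. Put $K_1=k(x_1,\dots,x_{n-1})$, $K_0=K_1(x_n)$ and $v_0=v|_{K_0}$. Let $v_1=v,v_2,\dots,v_m$ be the extensions of $v_0$ to $K$. Choose $\theta'$ as in Lemma 3.1(2). Add to $H$ the element $\theta'/\theta$ and, for each $i\ge2$, a witness of $\ell_{v_i}(\theta')>\ell_{v_0}(\operatorname{Tr}\theta')$.

*Step 2: there is a finite set $H_0\subset K_0^\times$ such that every real valuation of $K$ agreeing with $v_0$ on $H_0$ agrees on $H$ with one of $v_1,\dots,v_m$.* Otherwise, choose a counterexample $w_{H_0}$ for each $H_0$. Let $h\in K^\times$. Once $H_0$ contains the non-zero coefficients of the minimal polynomial of $h$, the Newton polygon confines $w_{H_0}(h)$ to a fixed finite set.

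Take an ultrafilter containing the tails of the directed set of all $H_0$. Along it, each function $H_0\mapsto w_{H_0}(h)$ is almost everywhere constant. The limit is a valuation extending $v_0$, hence is some $v_i$. Then almost all $w_{H_0}$ agree with $v_i$ on $H$, a contradiction.

*Step 3: truncation.* By (NS) and Lemma 3.2, there is a valuation $w_0=(v_0)_\Phi$ that agrees with $v_0$ on $H_0$ and satisfies $\ell_{w_0}(\operatorname{Tr}\theta')\le\ell_{v_0}(\operatorname{Tr}\theta')$. Here we also ask for agreement on the ratio of $\operatorname{Tr}\theta'$ to $dx_1\wedge\dots\wedge dx_n$. On $K_1(\Phi)$ the valuation $w_0$ is a Gauss extension of $v|_{K_1}$, so $\operatorname{ab}(w_0)>j$.

By Lemma 3.1(1), some extension $w$ of $w_0$ to $K$ satisfies $\ell_w(\theta')\le\ell_{v_0}(\operatorname{Tr}\theta')$. It agrees on $H$ with some $v_i$, and the witnesses exclude $i\ge2$. Hence $w|_H=v|_H$ and $\ell_w(\theta)<\ell_v(\theta)+\eta$. ∎

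**Corollary 3.4.** *Let $\psi\colon K\to L$ be non-zero and $L$-linear, and let $v$ be a finite real valuation centered on $X$. Then $v(\psi)$ is finite. Let $b\in K^\times$ and $c\in\mathbb Q$. If $w(\psi)\le c\,w(b)$ for all divisorial $w$ centered on $X$, then $v(\psi)\le c\,v(b)$.*

*Proof.* Choose non-zero forms $\theta_K$ and $\theta_L$ with $\operatorname{Tr}(g\theta_K)=\psi(g)\theta_L$ for all $g$. By Lemma 3.1,
$$w(\psi)=\ell_w(\theta_K)-\ell_w(\theta_L)$$
for every finite $w$.

Apply Proposition 3.3 to the field $L$ and the form $\theta_L$. For $H$, take the $p$-th powers of the following elements: $b$, non-zero generators of the $k$-algebra $R$, and a witness that $\ell_v(\theta_K)$ exceeds $\ell_v(\theta_K)-\eta$. We obtain a divisorial $w$ centered on $X$ with $w(\psi)>v(\psi)-3\eta$ and $|w(b)-v(b)|<\eta$. Let $\eta\to0$. ∎

### 3.3. Positivity

**Lemma 3.5.** *Let $v$ be a real valuation centered on $X$.*

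1. *If $X$ is F-rational or has rational singularities, then $\ell_v(\theta)>0$ for all $\theta\in\omega_R$.*
2. *Let $X$ be F-regular, and let $D$ be a Weil divisor such that $mD$ is principal for some $m>0$. Then every $R(dD)$ is Cohen–Macaulay, and $\ell_v(\theta)>d\,v(D)$ for all $\theta\in\omega_R(-dD)$.*

*Proof.* For the inequalities we may assume that $v$ is finite. Choose $0\ne c\in R$ with $v(c)>0$.

(1) Suppose that $R$ is F-rational, and localize at the center of $v$. By local duality, $C^e(c\,\omega_R)=\omega_R$ for some $e>0$. Let $\lambda$ be the minimum of $\ell_v$ on $\omega_R$. Then (L1) gives $p^e\lambda\ge v(c)+\lambda$, so $\lambda>0$.

If $X$ has rational singularities, then $\theta$ is regular on a resolution. Choose étale coordinates $z$ there, at the center of $v$, with $v(z_1)>0$. By (L3), $\ell_v(\theta)\ge\sum v(z_i)>0$.

(2) The statement depends only on the class of $D$, so assume that $D\ge0$. We may also assume that $c\in R(-mD)$. Choose $e>0$ and a $p^{-e}$-linear map $\varphi\colon R\to R$ with $\varphi(c)=1$. Its extension to $K$ sends $R(p^edD)$ into $R(dD)$, so it splits the map
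$$R(dD)\to F^e_*R(p^edD),\qquad g\mapsto cg^{p^e}.$$
This map factors through $F^e_*R((p^ed-j)D)$ for $0\le j<m$. Taking $j\equiv p^ed \pmod m$ shows that $R(dD)$ is a direct summand of $F^e_*R$. Hence it is Cohen–Macaulay.

Dualizing the displayed map gives $C^e\big(c\,\omega_R(-p^edD)\big)=\omega_R(-dD)$. Let $\lambda$ be the minimum of $\ell_v(\theta)-d\,v(D)$ over all $d$ and all $\theta\in\omega_R(-dD)$. It exists because only $d$ modulo $m$ matters. As before $p^e\lambda\ge v(c)+\lambda$, so $\lambda>0$. ∎

## 4. Birational singularities of 1-foliations

### 4.1. Strongly log canonical foliations

For a prime divisor $E$ over $X$, let $\mathcal F^{\log}_E$ be the module of $L$-derivations of $K$ that preserve $\mathcal O_E$ and its maximal ideal. In the notation of Lemma 2.1, it has the basis $\vartheta_i=z_i\partial_{z_i}$. Every form $d\log g$ takes regular values on it. If $\Omega$ generates $\mathcal O_X(K_{\mathcal F})$, then
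$$a(E;\mathcal F)+\epsilon(E)=\operatorname{ord}_E\,\Omega(\vartheta_1\wedge\dots\wedge\vartheta_r).\tag{4.1}$$

**Definition 4.1.** We call $\mathcal F$ **strongly lc** if, for every $E$, every section of $\mathcal F^\vee$ defined at the center of $E$ maps $\mathcal F_E^{\log}$ into $\mathcal O_E$.

For free $\mathcal F$ this says that $\mathcal F_E^{\log}\subset\mathcal O_E\cdot\mathcal F$. By (4.1), a locally free strongly lc 1-foliation is lc, and the converse holds if $\mathcal F$ is invertible.

**Lemma 4.2.** *Let $\mathcal F$ be free and strongly lc, let $v$ be a finite real valuation centered on $X$, and let $\eta>0$. There is a retraction all of whose coefficients $b$ satisfy $v(b)>-\eta$.*

*Proof.* First let $w=\operatorname{ord}_E$ be centered on $X$. Each $\vartheta_i$ preserves $\mathcal O_E$ and lies in $\mathcal O_E\cdot\mathcal F$. Hence $\mathcal O_E\cdot\Lambda$ is stable under left composition with $\vartheta_i$. It therefore contains the projector onto $Lz^a$,
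$$\pi_a=\prod_i\big(1-(\vartheta_i-a_i)^{p-1}\big).$$
Any $L$-linear $\psi\colon K\to L$ equals $\sum_a z^{-a}\psi(z^a)\,\pi_a$. So its coefficients $b$ satisfy $w(b)\ge w(\psi)$. By Corollary 3.4 they also satisfy $v(b)\ge v(\psi)$.

Now take any $\psi\ne0$, and choose $g$ with $v(\psi g)-v(g)<v(\psi)+\eta$. The retraction $\rho(x)=\psi(gx)/\psi(g)$ has $v(\rho)>-\eta$, and the previous paragraph applies to it. ∎

### 4.2. Rank one

Let $\mathcal F$ be $\mathbb Q$-Gorenstein of rank one. Write $K=L(s_0)$, and put
$$\delta=d/ds_0,\qquad T=\delta^{p-1}\colon K\to L.$$
A **slice** is an element $s$ with $\delta s=1$, that is, an element of $s_0+L$. Put
$$\sigma(v)=\sup\{v(s)\mid s\text{ is a slice}\}.$$
Let $D$ be the divisor of $\delta$ as a rational section of $\mathcal F$, so that $D\sim-K_{\mathcal F}$. After shrinking $X$, some positive multiple of $D$ is principal.

**Lemma 4.3.**

1. *$v(T)=-(p-1)\sigma(v)$ for every real valuation $v$.*
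2. *For $w=\operatorname{ord}_E$ centered on $X$, the supremum $\sigma(w)$ is attained, and $\sigma(w)+w(D)=a(E;\mathcal F)+\epsilon(E)$.*
3. *If $\mathcal F$ is lc, then $\sigma(v)+v(D)\ge0$ for every finite $v$ centered on $X$.*

*Proof.* (1) The inequality $\le$ follows from $T(s^{p-1})=-1$. Conversely, let $Tg\ne0$. After scaling by $L^\times$, we have $g=P(s_0)$ with $P$ monic of degree $p-1$ over $L$. We must show that $v(g)\le(p-1)\sigma(v)$.

Work in an algebraic closure of $\widehat L$. A root $\alpha$ of $P$ has degree less than $p$ over $\widehat L$, so the mean $\bar\alpha$ of its conjugates is defined and lies in $\widehat L$. These conjugates are all at the same distance from $s_0$, because $s_0$ is purely inseparable over $\widehat L$. Hence $v(s_0-\alpha)\le v(s_0-\bar\alpha)\le\sigma(v)$. Sum over the roots.

(2) Let $z$ be as in Lemma 2.1, and write $s_0=\sum_{i<p}c_iz^i$. By orthogonality,
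$$\sigma(w)=w(s_0-c_0)=w(z\,\partial_zs_0)=\epsilon(E)+w(\partial_zs_0).$$
The derivation $\partial_z=(\partial_zs_0)\,\delta$ generates the pulled-back foliation at $E$. So $a(E;\mathcal F)=w(\partial_zs_0)+w(D)$.

(3) By (1) and (2), $w(T)\le(p-1)w(D)$ for all divisorial $w$ centered on $X$. Apply Corollary 3.4 and (1). ∎

Put $d_{2i}=pi$ and $d_{2i+1}=pi+p-1$, and let $M_j=R(d_jD)$.

**Lemma 4.4.** *There is a complex of $A$-modules*
$$\cdots\xrightarrow{\ \delta\ }M_3\xrightarrow{\ T\ }M_2\xrightarrow{\ \delta\ }M_1\xrightarrow{\ T\ }M_0=R.$$
*The foliation $\mathcal F$ is split if and only if $1\in T(M_1)$, and in that case it is lc.*

*Proof.* Let $w=\operatorname{ord}_E$ for a prime divisor $E\subset X$, and put $\epsilon=\epsilon(E)$. By Lemma 4.3, $w(T)=(p-1)(w(D)-\epsilon)$, and this infimum is attained. Also $w(L^\times)=p^\epsilon\mathbb Z$. So the largest value of $w(g)$ subject to $w(Tg)<0$ is
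$$-p^\epsilon-w(T)=-1-(p-1)w(D).$$
Hence $T(g\mathcal O_E)\subset\mathcal O_E$ if and only if $w(g)\ge-(p-1)w(D)$. Therefore
$$\operatorname{Hom}_A(R,A)=\{T(g\,\cdot)\mid g\in M_1\},$$
which gives the splitting criterion.

We have $T(R((p-1)D))\subset R$ and $\delta(R)\subset R(-D)$. Both inclusions can be twisted by multiples of $pD$, since $T$ and $\delta$ are $K^p$-linear. As $\delta^p=0$, we obtain the complex.

Finally, let $Tg=1$ with $g\in M_1$. Then $w(T)\le-w(g)\le(p-1)w(D)$ for every $w$ centered on $X$. By Lemma 4.3, $\mathcal F$ is lc. ∎

The last assertion is a foliated counterpart of the theorem of Hara and Watanabe that normal $\mathbb Q$-Gorenstein F-pure singularities are lc [HW].

## 5. Singularities of quotients

### 5.1. Gluing over the Zariski–Riemann space

Let $\mathfrak Z$ be the space of valuation rings of $K$ containing $R$. Its *basic open sets* are the sets $\{V\mid h_1,\dots,h_m\in V\}$. It is quasi-compact, and the trivial valuation ring $K$ lies in every basic open set. Every other $V\in\mathfrak Z$ is contained in a unique valuation ring of rank one. We call a corresponding real valuation the *coarsening* of $V$.

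**Lemma 5.1.** *Let $v$ be the coarsening of $V$. Consider finitely many functions of the form $w\mapsto\ell_w(\theta)+\sum c_i\,w(h_i)$, with $c_i\in\mathbb Q$ and $h_i\in K^\times$. Suppose that they are positive, possibly infinite, at $v$. Then they are non-negative at all real valuations in some basic neighbourhood of $V$.*

*Proof.* By (L2), each function is bounded below by a positive multiple of $w\mapsto w(h)$ for some $h$ with $v(h)>0$. These elements $h$ lie in $V$ and define the neighbourhood. ∎

For a finite $R$-module $M$, put $M^*=\operatorname{Hom}_R(M,\omega_R)$. Composition with the trace identifies it with $\operatorname{Hom}_A(M,\omega_A)$.

**Proposition 5.2.** *Let $M_{n+1}\to\dots\to M_1\to M_0=R$ be a complex with $A$-linear differential $\partial$, whose terms are finite torsion-free Cohen–Macaulay $R$-modules. Let $\{W_\alpha\}$ be a finite cover of $\mathfrak Z$ by basic open sets. Suppose given elements $c_{\alpha_1\dots\alpha_j}\in M_j\otimes_RK$ for $0\le j\le n+1$, with $c_\emptyset=1$, such that for $j\ge1$:*

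1. *$\partial c_{\alpha_1\dots\alpha_j}=\sum_i(-1)^{i-1}c_{\alpha_1\dots\widehat{\alpha_i}\dots\alpha_j}$;*
2. *$\ell_w(\xi(c_{\alpha_1\dots\alpha_j}))>0$ for all $\xi\in M_j^*$ and all divisorial $w\in W_{\alpha_1}\cap\dots\cap W_{\alpha_j}$.*

*Then $1\in\partial M_1$.*

*Proof.* Choose a projective birational morphism $Y'\to\operatorname{Spec}A$, with $Y'$ normal, such that the $p$-th powers of the functions defining the $W_\alpha$ give morphisms $Y'\to\mathbb P^1$. Then $W_\alpha$ is the set of valuations with center in an open set $U_\alpha\subset Y'$. Refining the cover, and repeating the elements $c$ accordingly, we may assume that the $U_\alpha$ are affine. Let $\check C^\bullet$ be the Čech complex of $\omega_{Y'}$ for this cover, indexed by all tuples.

Let $(I^\bullet,d)$ be the minimal injective resolution of the dualizing complex of $A$, placed in degrees $0,\dots,n$. Thus $H^0(I^\bullet)=\omega_A$. The sheaf $\omega_{Y'}$ is the lowest cohomology sheaf of the dualizing complex of $Y'$. So the Grothendieck trace gives a map $R\Gamma(Y',\omega_{Y'})\to I^\bullet$. Represent it by a map of complexes $t\colon\check C^\bullet\to I^\bullet$. On $H^0$ it is the inclusion $H^0(Y',\omega_{Y'})\subset\omega_A$.

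By (2), Lemma 3.1(1) and (L3), the form $\operatorname{Tr}\xi(c_{\alpha_1\dots\alpha_j})$ has no pole on $U_{\alpha_1}\cap\dots\cap U_{\alpha_j}$. So we can define
$$u_j\in\operatorname{Hom}_A(M_j^*,I^{j-1}),\qquad u_j(\xi)=t\Big(\big(\operatorname{Tr}\xi(c_{\alpha_1\dots\alpha_j})\big)_{\alpha_1,\dots,\alpha_j}\Big)$$
for $1\le j\le n+1$.

Consider the double complex $\operatorname{Hom}_A(M_j^*,I^i)$, with commuting differentials induced by $\partial$ and $d$. Since $M_j$ is maximal Cohen–Macaulay, duality shows that $\operatorname{Hom}_A(M_j^*,I^\bullet)$ is a resolution of $M_j$. Condition (1) and the vanishing of $I^{n+1}$ give
$$\partial u_1=1\in M_0,\qquad\partial u_{j+1}=du_j\quad(1\le j\le n),\qquad du_{n+1}=0.$$
Suppose that $du_{j+1}=0$ for some $j\ge1$. Then $u_{j+1}=du'$ for some $u'$. Replacing $u_j$ by $u_j-\partial u'$ makes $du_j=0$ and does not change $\partial u_j$. Descending from $j=n$, we reach $du_1=0$. Then $u_1\in M_1$ and $\partial u_1=1$. ∎

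### 5.2. Foliations of rank one

*Proof of Theorem 1.* By Lemmas 2.2 and 4.4, it remains to show that $1\in T(M_1)$ when $\mathcal F$ is lc. We use the notations of §4.2. In case (b) we shrink $X$ so that $D$ is principal. In both cases, Lemma 3.5 shows that the $M_j$ are Cohen–Macaulay and that
$$\lambda(w)=\min\{\ell_w(\theta)-d\,w(D)\mid d\in\mathbb Z,\ \theta\in\omega_R(-dD)\}$$
is positive for all real $w$ centered on $X$. This minimum can be taken over a finite set of pairs $(d,\theta)$ that does not depend on $w$.

*Local slices.* Fix an integer $N>d_{n+1}$. Let $V\in\mathfrak Z$ have coarsening $v$. There is a slice $s$ with
$$\lambda(v)+N\big(v(s)+v(D)\big)>0.$$
This follows from Lemma 4.3(3) if $v$ is finite, and otherwise any slice works. By Lemma 5.1 and quasi-compactness, there are a finite cover $\{W_\alpha\}$ of $\mathfrak Z$ by basic open sets and slices $s_\alpha$ such that
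$$w(s_\alpha)+w(D)\ge-\lambda(w)/N\qquad\text{for all divisorial }w\in W_\alpha.\tag{5.1}$$

*The cochain.* Let $\delta$ act on $\mathbb F_p[S_1,\dots,S_j]$ as $\sum\partial/\partial S_i$. Let $\partial$ act as $T=\delta^{p-1}$ for odd $j$ and as $\delta$ for even $j$. In the coordinates $S_1,S_2-S_1,\dots,S_j-S_1$, the operator $\delta$ is the first partial derivative. Hence $\ker\delta=\operatorname{im}T$ and $\ker T=\operatorname{im}\delta$ for $j\ge1$.

Starting from $P_0=1$, we can therefore choose homogeneous polynomials $P_j$ of degree $d_j$ with
$$\partial P_j(S_1,\dots,S_j)=\sum_i(-1)^{i-1}P_{j-1}(S_1,\dots,\widehat{S_i},\dots,S_j),$$
because the right-hand side is a cycle by induction. The elements $c_{\alpha_1\dots\alpha_j}=P_j(s_{\alpha_1},\dots,s_{\alpha_j})$ satisfy condition (1) of Proposition 5.2.

For condition (2), let $\xi\in M_j^*=\omega_R(-d_jD)$, and let $w\in\bigcap_iW_{\alpha_i}$ be divisorial. By (5.1),
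$$\ell_w(c_{\alpha_1\dots\alpha_j}\xi)\ge d_j\min_iw(s_{\alpha_i})+d_j\,w(D)+\lambda(w)\ge\Big(1-\frac{d_j}N\Big)\lambda(w)>0.$$
So Proposition 5.2 gives $1\in T(M_1)$. ∎

*Proof of Corollary 2.* If $\mathcal F$ is lc, then $X/\mathcal F$ is F-regular by Theorem 1, hence F-pure. If $X/\mathcal F$ is F-pure, then $\mathcal F$ is split by Lemma 2.2, hence lc by Lemma 4.4. ∎

**Remark 5.3.** Let $k$ be algebraically closed with $p\ne2$, and let $X$ be the quotient of $\mathbb A^2$ by the quaternion group $Q\subset\mathrm{SL}_2$ in its standard form. The derivation $\delta=x\partial_x-y\partial_y$ is semi-invariant with non-trivial character, and it induces a 1-foliation $\mathcal F$ on $X$. The ring $(k[x,y]^\delta)^Q$ is F-regular, so $\mathcal F$ is lc. But every formal section of $\mathcal F$ at the singular point is $f\delta$ with $f(0)=0$. It raises orders of vanishing, so it is not multiplicative unless it is zero.

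### 5.3. Locally free foliations

*Proof of Theorem 3.* We may assume that $\mathcal F$ is free.

**(1) ⇒ (2).** Let $\lambda(w)$ be the minimum of $\ell_w$ on $\omega_R$. It is positive by Lemma 3.5. Argue as in §5.2, with Lemma 4.2 in place of Lemma 4.3(3). We obtain a finite cover $\{W_\alpha\}$ and retractions $\rho_\alpha$ whose coefficients $b$ satisfy
$$w(b)\ge-\frac{\lambda(w)}{n+2}\qquad\text{for all divisorial }w\in W_\alpha.$$

Put $M_0=R$ and $M_j=\operatorname{Hom}_A(R^{\otimes_Aj},A)$ for $j\ge1$. Use the differential dual to that of the Amitsur complex:
$$(\partial\mu)(g_1,\dots,g_{j-1})=\sum_{i=1}^j(-1)^{i-1}\mu(g_1,\dots,g_{i-1},1,g_i,\dots,g_{j-1}).$$
The $M_j$ are free over $R$ by Lemma 2.3, hence Cohen–Macaulay. The elements $c_{\alpha_1\dots\alpha_j}=\rho_{\alpha_1}\otimes\dots\otimes\rho_{\alpha_j}$ satisfy condition (1) of Proposition 5.2, because $\rho_\alpha(1)=1$.

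With $T$ as in Lemma 2.3, we have $\rho_{\alpha_1}=T(b\,\cdot)$, where $b$ is the top coefficient of $\rho_{\alpha_1}$. Hence
$$c_{\alpha_1\dots\alpha_j}(g_1,\dots,g_j)=T\big(bg_1\,\rho_{\alpha_2}(g_2)\cdots\rho_{\alpha_j}(g_j)\big).$$
In the basis of Lemma 2.3(3), each coordinate of this element is a product of one coefficient of each $\rho_{\alpha_i}$. So for $\xi\in M_j^*$ and divisorial $w\in\bigcap_iW_{\alpha_i}$,
$$\ell_w\big(\xi(c_{\alpha_1\dots\alpha_j})\big)\ge\Big(1-\frac j{n+2}\Big)\lambda(w)>0.$$
Proposition 5.2 yields $\mu\in\operatorname{Hom}_A(R,A)$ with $\mu(1)=1$.

The remaining implications hold on any normal variety. Conditions (1) and (2) are insensitive to algebraic extensions of $k$, so we assume that $k$ is algebraically closed. Let $(\mathcal O,\mathfrak m)$ be the local ring of a closed point, and let $S$ be its completion.

**(2) ⇒ (3).** Choose units $u_1,\dots,u_s\in\mathcal O$ and $\delta_1,\dots,\delta_s\in\mathcal F$ such that $\delta_iu_i=u_i$ and $\delta_iu_j=0$ for $i\ne j$, with $s$ maximal. Let $\mathcal G\subset\mathcal F$ consist of the derivations that kill all the $u_j$. Then $\mathcal F=\mathcal G\oplus\bigoplus\mathcal O\delta_i$, and $\mathcal G$ is a free 1-foliation. Maximality of $s$ gives $\mathcal G(\mathcal O)\subset\mathfrak m$.

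Let $\Lambda_{\mathcal G}$ be the span of the monomials in a basis of $\mathcal G$. By Lemma 2.3, a splitting $\rho$ can be written uniquely as
$$\rho=\sum_a\rho_a\,\delta_1^{a_1}\cdots\delta_s^{a_s},\qquad\rho_a\in\Lambda_{\mathcal G}.$$
From $\mathcal G\rho=0$ and $\rho(1)=1$ we get $\mathcal G\rho_0=0$ and $\rho_0(1)=1$.

Now $\mathfrak g=\mathcal G/\mathfrak m\mathcal G$ is a restricted Lie algebra, with restricted enveloping algebra $u(\mathfrak g)=\Lambda_{\mathcal G}/\mathfrak m\Lambda_{\mathcal G}$. The class of $\rho_0$ is a left integral with counit $1$. By Maschke's theorem for Hopf algebras [Sw, Theorem 5.1.8], $u(\mathfrak g)$ is semisimple. By Hochschild's theorem [Ho], $\mathfrak g$ is therefore a torus: it is abelian and has a basis of *toral* elements, that is, elements with $x^{[p]}=x$.

Consider the restricted Lie algebra
$$\mathfrak h=\widehat{\mathcal G}\oplus\bigoplus_ik\delta_i=\{\delta\in\widehat{\mathcal F}\mid\delta u_j\in ku_j\text{ for all }j\}.$$
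It is the inverse limit of its finite-dimensional quotients by the ideals $\mathfrak m^{[p^N]}\widehat{\mathcal G}$. We claim that if a closed restricted subalgebra $\mathfrak a\subset\mathfrak h$ maps continuously onto a torus, then any toral basis lifts to commuting toral elements of $\mathfrak a$.

Lift one basis element to some $\delta$. The closed restricted subalgebra generated by $\delta$ is abelian. Let $\mathfrak b$ be the kernel of its map to the torus, so that $\delta^p-\delta\in\mathfrak b$. On each finite-dimensional quotient of $\mathfrak b$, the map $y\mapsto y^p-y$ is surjective with finite kernel. So it is surjective on $\mathfrak b$, and we can correct $\delta$ to a toral lift. The adjoint action of this lift is diagonalizable, so its centralizer still maps onto the torus. Repeating the argument in the centralizer proves the claim.

Apply the claim first to $\widehat{\mathcal G}\to\mathfrak g$. The centralizer in $\mathfrak h$ of the resulting lifts maps onto the torus $\mathfrak h/\widehat{\mathcal G}$, and we apply the claim again. By Nakayama's lemma, all these lifts together form a basis of $\widehat{\mathcal F}$.

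**(3) ⇒ (4) ⇒ (2).** The first implication is trivial, and the second is in [Po, §4.1]. Explicitly, suppose that the non-zero $\delta_i$ commute and that $\delta_i^p=u_i\delta_i$ with $u_i\in S^\times$. Then all $\delta_j$ kill all $u_i$, and $\prod(1-u_i^{-1}\delta_i^{p-1})$ projects $S$ onto the ring of constants. Splitting can be checked after completion at closed points.

**(3) ⇒ (1).** Let $E$ be a divisor over $X$, and take the closed point in the closure of its center. Let $\mathcal O'$ be the localization of $\mathcal O_E\otimes_{\mathcal O}S=\mathcal O_E\otimes_{\mathcal O^p}S^p$ at a minimal prime over a uniformizer of $\mathcal O_E$. By excellence, $\mathcal O'$ is a discrete valuation ring of $\operatorname{Frac}S$ with the same uniformizer. Any $\vartheta\in\mathcal F_E^{\log}$ extends $S^p$-linearly to $\mathcal O'$ and preserves its maximal ideal.

Write $\vartheta=\sum b_i\delta_i$ in the basis given by (3). The $\delta_i$ grade the domain $S$ by $\mathbb F_p^r$. The degrees that occur form a subgroup, which is all of $\mathbb F_p^r$ because the $\delta_i$ are independent. Let $f_i\neq0$ have the $i$-th unit vector as its degree. Then $b_i=\vartheta(f_i)/f_i\in\mathcal O'$. So the coordinates of $\vartheta$ in a basis of $\mathcal F$ lie in $\mathcal O'\cap K=\mathcal O_E$. ∎

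## 6. Examples

The examples of this section prove Theorem 4. The field $k$ is algebraically closed. We use [Po, Lemma 2.5.4]: if $\delta^p=0$ on a normal local ring of dimension at least three, and the image of $\delta$ generates an ideal primary to the maximal ideal, then the ring of constants is neither $S_3$ nor F-injective.

**Example 6.1** (F-purity and F-injectivity). Let $\mathcal E\to B$ be an elliptic curve over a smooth affine curve, with invariant differential $\beta$ and dual vertical vector field $\delta$. Then $\delta^p=t\delta$, where $t$ is the Hasse invariant. On modular curves $t$ has simple zeros, by Igusa's theorem [KM, §12.4]. So we may assume that $t$ is an étale coordinate on $B$ and has a zero.

The form $\theta=dt\wedge\beta$ generates $\omega_{\mathcal E}$. The relative Cartier operator multiplies $\beta$ by the Hasse invariant, so $C(f\theta)=C_B(ft\,dt)\wedge\beta$ for $f\in\mathcal O(B)$. In particular $C(t^{p-2}\theta)=\theta$, and $\mathcal E$ is globally F-split. Hence the normal three-dimensional ring
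$$R=\bigoplus_{m\ge0}H^0\big(\mathcal E,\mathcal O(pm[0])\big)\,u^m$$
is F-pure.

Extend $\delta$ to $R$ by $\delta u=0$. The total space of $\mathcal O(-p[0])$ is a resolution of $X=\operatorname{Spec}R$, and $\delta$ vanishes nowhere on it. So $\mathcal F=R\delta$ is a 1-foliation whose pullback is crepant and regular. It is canonical by [Po, Lemma 3.0.3].

By Lemma 2.3, $\delta^{p-1}-t$ generates $\operatorname{Hom}_A(R,A)$. Its values lie in the proper ideal $tR+R_{>0}$. So $\mathcal F$ is not split, and $A$ is not F-pure by Lemma 2.2. Moreover $A$ is the section ring of $[0]$ on $\mathcal E^{(p)}$. This surface has trivial canonical sheaf, so $\omega_A\cong A$. For such rings F-injectivity implies F-purity, so $A$ is not F-injective.

**Example 6.2** (the Cohen–Macaulay property). With $1\le i,j\le3$, let
$$R=k[x_i,y_i,t_{ij}]\Big/\Big(y_i^p-\sum_jt_{ij}x_j^p\Big)_{i},\qquad\delta=\sum_ix_i\partial_{y_i}.$$
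Then $X=\operatorname{Spec}R$ is an irreducible complete intersection. It is smooth outside $(x=0)$, which has codimension three, so it is normal.

Let $\mathcal F=R\delta$. For each $i$, the form $(y_i/x_i)\,d\log y_i$ generates $\mathcal F^\vee$. Given a divisorial $w$ centered on $X$, choose $i$ with $w(x_i)$ minimal. The equations give $w(y_i)\ge w(x_i)$, so $\mathcal F$ is lc by (4.1). By [Po, Lemma 2.5.4], the quotient is not Cohen–Macaulay at the generic point of $(x=0)$.

**Example 6.3** (rank two). Let $N=p+1$, and put
$$R=k[x_1,\dots,x_N,y_1,\dots,y_N,z]/(z^p-x_1\cdots x_N),\qquad\delta=\sum_ix_i\partial_{y_i}.$$
The ring $R$ is normal toric, hence F-regular. The derivations $\partial_z$ and $\delta$ commute, are additive, and are independent outside $(x=0)$. So they form a basis of a 1-foliation $\mathcal F$.

For each $i$, the form $(zy_i/x_i)\,d\log z\wedge d\log y_i$ generates $\det\mathcal F^\vee$. Since $w(z)\ge\min_iw(x_i)$, (4.1) shows that $\mathcal F$ is lc. Its ring of constants is $k[x,y]^\delta$, which is neither Cohen–Macaulay nor F-injective by [Po, Lemma 2.5.4].

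The same computation applies on $\mathbb A^{2N}$ to the free 1-foliation with basis $\partial_{z_1},\dots,\partial_{z_N},\sum z_i^p\partial_{y_i}$. It is lc and has the same quotient, so its singularities are not multiplicative.

**Example 6.4** (the Cartier hypothesis). Let $p\equiv3\pmod4$. Let $Z$ be the supersingular elliptic curve $y^2=x^3-x$, and let $G=\mathbb Z/4$ act diagonally on $Z^3$. It acts on $H^1(Z,\mathcal O)$ by a character $\chi$ of order four. So $V=Z^3/G$ has F-rational singularities, and $H^j(V,\mathcal O_V)=0$ for $j>0$.

Let $\Theta$ be the product theta divisor, and let $S$ be the section ring of $4pN\Theta$ for $N\gg0$. The ring $R=S^G$ is a section ring on $V$, and it is F-rational away from the vertex. By Serre vanishing and duality it is Cohen–Macaulay and F-injective, with negative $a$-invariant. Hence it is F-rational [FW].

As in Example 6.1, the invariant vector field of the first factor gives an invertible canonical 1-foliation on $\operatorname{Spec}S$. It descends to a $\mathbb Q$-Gorenstein 1-foliation on $\operatorname{Spec}R$. This foliation is lc, because the cover is étale in codimension one and the formation of $\mathcal F^{\log}_E$ commutes with tame extensions.

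The quotient is a cone over the threefold $(Z^{(p)}\times Z^2)/G$. The group $G$ acts on $H^1(Z^{(p)},\mathcal O)$ by $\chi^p=\chi^{-1}$, so this threefold has $H^2(\mathcal O)\ne0$. Hence the quotient is not Cohen–Macaulay.

**Example 6.5** (local freeness). Let $p\equiv2\pmod3$ and $f=x^3+y^3+z^3$, and let $\mathcal F=\ker(df)$ on $\mathbb A^3$. The sheaf $\Omega^1/\mathcal O\,df$ is reflexive, because $df$ vanishes only at the origin. So it equals $\mathcal F^\vee$, and $\mathcal F$ is strongly lc.

It is also lc. Indeed, on the blow-up of the origin the divisor of $f$ has normal crossing support, and $d\log f$ is locally part of a basis of the logarithmic 1-forms. So $dx\wedge dy\wedge dz/f=d\log f\wedge\gamma$ for a logarithmic 2-form $\gamma$. The restriction of $\gamma$ to the foliation is the generator of $\mathcal O(K_{\mathcal F})$, and (4.1) applies.

The quotient is the normal hypersurface $u^p=f(x',y',z')$. Since $f^{p-1}\in(x^p,y^p,z^p)$, it is not F-pure by Fedder's criterion. So $\mathcal F$ is not split.
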